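# An elementary proof of the linear UMD bound for even Calderón–Zygmund kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pott and Stoica proved that a Calderón–Zygmund operator on $\mathbb R$ with an even kernel of smoothness $\delta>1/2$ and $T1=T^*1=0$ has norm at most $C\beta_{p,X}$ on $L^p(\mathbb R;X)$. We deduce this directly from the definition of the UMD constant $\beta_{p,X}$, using a telescoping sum and an identity for symmetric matrices. The proof needs no dyadic representation theorem, Bellman function or Grothendieck inequality, and it works for every $\delta>0$.

## 1. Statement and background

Let $X$ be a real or complex Banach space and $1<p<\infty$. The UMD constant $\beta=\beta_{p,X}$ is the least constant such that
$$\Big\|\sum_{j=0}^M\varepsilon_jd_j\Big\|_p\le\beta\,\Big\|\sum_{j=0}^M d_j\Big\|_p$$
for all signs $\varepsilon_j=\pm1$ and all $X$-valued $L^p$ martingales with initial value $d_0$ and differences $d_1,\dots,d_M$.

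Intervals are bounded and of the form $[a,b)$. Step functions are finite linear combinations of their indicators. All pairings are bilinear, and $\lesssim$ hides only absolute constants.

Let $T$ be a linear map from scalar step functions to locally integrable functions, over the scalar field of $X$, with
$$Th(x)=\int K(x,y)h(y)\,dy\qquad(x\notin\operatorname{supp}h).$$
It acts on $X$-valued step functions by linearity. We assume the standard kernel estimates and the weak boundedness property:
$$|K(x,y)|\le\frac A{|x-y|},\qquad |\langle T1_I,1_I\rangle|\le A|I|\quad\text{for all intervals }I,\tag{1}$$
$$|K(x,y)-K(x,z)|+|K(y,x)-K(z,x)|\le \frac{A|y-z|^\delta}{|x-y|^{1+\delta}}\quad\text{if }|x-y|>2|y-z|.\tag{2}$$
We take $0<\delta\le1$, since (2) with $\delta>1$ implies (2) with $\delta=1$. (The exponent in the numerator of (2) is omitted, by a misprint, in the arXiv version of [PS].)

The kernel is *even* if $K(x,y)=K(y,x)$. The condition $T^*1=0$ has its usual meaning:
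$$\int_{\mathbb R}Th=0\quad\text{for every step function $h$ with }\int_{\mathbb R} h=0.\tag{3}$$
The integral converges because (2) gives $Th(x)=O(|x|^{-1-\delta})$ at infinity. The condition $T1=0$ is the same statement for the transpose.

**Theorem.** *Let $X$ be a UMD space and $1<p<\infty$. Suppose that $T$ satisfies (1) and (2) for some $\delta\in(0,1]$, that $K$ is even, and that $T1=T^*1=0$. Then*
$$\|T\|_{L^p(\mathbb R;X)\to L^p(\mathbb R;X)}\lesssim A\,\delta^{-2}\,\beta_{p,X}.$$

### Previous results

Without evenness, Figiel's $T1$ theorem [F2] gives the bound $C\beta^2$; see Hytönen [H2] for this quantitative form. Lorist and van Neerven [LN] showed that the exponent $2$ is sharp for the Hilbert transform, so evenness cannot be dropped from the Theorem. Linear bounds for smooth, even, homogeneous Fourier multipliers are due to Geiss, Montgomery-Smith and Saksman [GMS].

For $\delta>1/2$, the Theorem is the main result of Pott and Stoica [PS]. Theirs is the only earlier proof I know. They reduce to Haar shifts by Hytönen's representation theorem [H1], and bound a self-adjoint shift of complexity $k$ by $Ck2^{k/2}\beta$. That bound uses a Bellman function, Treil's modified martingales [T], Grothendieck's theorem and an estimate for Schur multipliers.

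Hänninen and Hytönen [HH] bounded general shifts by $4k\beta^2$, and remarked that they did not know how to recover the result of [PS] by their method. Combining the two shift estimates, they obtained $\|T\|\le C_\theta\beta^{2-2\theta}$ for even kernels when $0<\theta<\delta\le1/2$.

### What is new

The proof in Sections 2 and 3 is self-contained, and it removes the restriction $\delta>1/2$. The new step is to write the contribution of each scale to $\langle Tf,g\rangle$ in the basis of indicators. Its matrix is then symmetric with zero row sums. As for a graph Laplacian, the contribution is therefore a combination of the numbers
$$\Delta(I,J):=\langle f_I-f_J,\;g_I-g_J\rangle,\qquad |I|=|J|,$$
where $f_I$ is the average of $f$ over $I$. Here $f$ and $g$ are tested against the *same* function $1_I-1_J$. Such terms come from a martingale transform, so the UMD inequality is needed only once.

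The other devices are known. Telescoping over scales comes from Figiel [F2] and Beylkin, Coifman and Rokhlin [BCR]. Sorting translated pairs of intervals into logarithmically many nested families is Figiel's idea [F1]. Hytönen [H2] simplified it by averaging over grids, following Nazarov, Treil and Volberg [NTV]. Here an average over translations is enough.

## 2. Pairs of intervals

Throughout, fix step functions $f:\mathbb R\to X$ and $g:\mathbb R\to X^*$ with $\|f\|_p\le1$ and $\|g\|_{p'}\le1$. By density and duality, it suffices to bound $|\langle Tf,g\rangle|$.

A *pair* consists of two disjoint intervals of equal length. A family of pairs is *nested* if, for any two distinct pairs, either their unions are disjoint or the union of one lies in a single interval of the other.

**Lemma 1.** *Every nested family satisfies* $\displaystyle\sum_{\{I,J\}}|I|\,|\Delta(I,J)|\le4\beta$.

*Proof.* We may assume that the family is finite. List it as $\{I_1,J_1\},\dots,\{I_M,J_M\}$ in order of non-increasing length. On an interval containing all the pairs, start from the trivial $\sigma$-algebra and generate a filtration by adding, one at a time, the sets
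$$I_1\cup J_1,\quad I_1,\quad I_2\cup J_2,\quad I_2,\quad\dots,\quad I_M\cup J_M,\quad I_M.$$
Let $d_0,\dots,d_{2M}$ be the initial value and the differences of the martingale generated by $f$. Their sum is a conditional expectation of $f$, so it has norm at most $1$.

By nestedness, no earlier set splits $I_j\cup J_j$. This union is therefore an atom after step $2j-1$, and step $2j$ only splits it into $I_j$ and $J_j$. Hence
$$d_{2j}=\tfrac12(f_{I_j}-f_{J_j})(1_{I_j}-1_{J_j}),\qquad z_j:=\langle d_{2j},g\rangle=\tfrac12|I_j|\,\Delta(I_j,J_j).$$
For any signs $\varepsilon_1,\dots,\varepsilon_M$, the function $\sum_{j\ge1}\varepsilon_jd_{2j}$ is the average of the two transforms
$$\sum_{j\ge1}\varepsilon_jd_{2j}\pm\Big(d_0+\sum_{j\ge1}d_{2j-1}\Big).$$
Its norm is thus at most $\beta$, and so $|\sum_j\varepsilon_jz_j|\le\beta$. Choosing the signs of $\operatorname{Re}z_j$, and then those of $\operatorname{Im}z_j$, gives $\sum_j|z_j|\le2\beta$. ∎

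For $s\in\mathbb R$ and $n\in\mathbb Z$, let
$$\mathcal D_n^s=\{s+2^n[j,j+1):j\in\mathbb Z\}.$$
For an integer $m\ge1$, put
$$\varphi_{n,m}(x)=|\Delta(I,\,I+m2^n)|,\qquad\text{where } I=[x,x+2^n).$$
We shall use twice that, for $\varphi\ge0$ and $\ell>0$,
$$s\mapsto\sum_{j\in\mathbb Z}\varphi(s+j\ell)\quad\text{is $\ell$-periodic with mean }\ \frac1\ell\int_{\mathbb R}\varphi.\tag{4}$$

**Lemma 2.** *For every $m\ge1$,* $\displaystyle\sum_{n\in\mathbb Z}\int_{\mathbb R}\varphi_{n,m}\le16\,\beta\log_2(4m)$.

*Proof.* Choose the integer $k$ with $2m\le2^k<4m$, and fix $s$. Each $L\in\mathcal D^s_{n+k}$ consists of $2^k$ intervals of $\mathcal D_n^s$. Number them from the left, starting at $0$, and pair number $i$ with number $i+m$ for $0\le i<m$. Call these the pairs of level $n$.

Distinct pairs of the same level are disjoint. A pair of level $n$ lies in a single interval of $\mathcal D^s_{n'}$ whenever $n'\ge n+k$. So the pairs whose levels lie in one residue class modulo $k$ form a nested family. Applying Lemma 1 to each of the $k$ classes gives
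$$\sum_{n\in\mathbb Z}\ \sum_{i=0}^{m-1}2^n\sum_{j\in\mathbb Z}\varphi_{n,m}\big(s+i2^n+j2^{n+k}\big)\le4k\beta.$$
Keep only the terms with $n\le N$, and average over $s\in[0,2^{N+k})$. By (4),
$$m2^{-k}\sum_{n\le N}\int_{\mathbb R}\varphi_{n,m}\le4k\beta.$$
Now let $N\to\infty$, and use $m2^{-k}>1/4$ and $k<\log_2(4m)$. ∎

## 3. Proof of the Theorem

Write $t(I,J)=\langle T1_I,1_J\rangle$. For all intervals $I,J$,
$$|t(I,J)|\lesssim A\sqrt{|I||J|}.\tag{5}$$
For $I=J$ this is weak boundedness. For disjoint $I,J$ we have $t(I,J)=\int_J\int_IK(x,y)\,dy\,dx$. Since $u+v\ge2\sqrt{uv}$,
$$\int_J\int_I|K|\le A\int_0^{|J|}\!\!\int_0^{|I|}\frac{du\,dv}{u+v}\le2A\sqrt{|I||J|}.$$
In general, cut each of $I,J$ at the endpoints of the other. Each has at most three pieces, and a piece of $I$ and a piece of $J$ are equal or disjoint. This proves (5).

### Step 1: telescoping

Fix $s$, and put
$$E_nf=\sum_{I\in\mathcal D_n^s}f_I1_I,\qquad B_n=\langle TE_nf,E_ng\rangle.$$
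As $N\to\infty$, the following hold with constants independent of $s$, and likewise for $g$.

- The function $E_{-N}f-f$ vanishes outside the intervals of $\mathcal D^s_{-N}$ that contain a jump of $f$. So it is a combination of $O(1)$ indicators of intervals of length at most $2^{-N}$, with coefficients $O(1)$.
- The function $E_Nf$ is a combination of $O(1)$ indicators of intervals of length $2^N$, with coefficients $O(2^{-N})$.

By (5), $B_{-N}=\langle Tf,g\rangle+O(2^{-N/2})$ and $B_N=O(2^{-N})$. Thus, uniformly in $s$,
$$\langle Tf,g\rangle=\sum_{n=-N}^{N-1}(B_n-B_{n+1})+o(1).\tag{6}$$

### Step 2: the matrix of one scale

Fix $n$ and let $\ell=2^n$. For $I\in\mathcal D^s_n$, let $\hat I\in\mathcal D^s_{n+1}$ be its parent. Since $E_{n+1}f=\frac12\sum_{I\in\mathcal D_n^s}f_I1_{\hat I}$, and likewise for $g$,
$$B_n-B_{n+1}=\sum_{I,J\in\mathcal D_n^s}a_{IJ}\langle f_I,g_J\rangle,\qquad a_{IJ}:=t(I,J)-\tfrac14t(\hat I,\hat J).$$
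This matrix has three properties.

**(a) Symmetry:** $a_{IJ}=a_{JI}$.

Two intervals of the same generation are equal or disjoint. On disjoint intervals $t$ is symmetric, by Fubini's theorem and the evenness of $K$.

**(b) Decay:** $|a_{IJ}|\lesssim A\ell(1+m)^{-1-\delta}$ if $J=I\pm m\ell$ with $m\ge0$.

For $m<8$ this follows from (5). For $m\ge8$ we have $\operatorname{dist}(\hat I,\hat J)\ge(m-3)\ell>2|\hat I|$, and $a_{IJ}/\ell^2$ is the difference between the averages of $K$ over $J\times I$ and over $\hat J\times\hat I$. It is therefore bounded by the oscillation of $K$ on $\hat J\times\hat I$. Changing one variable at a time and using (2), this oscillation is at most
$$\frac{2A(2\ell)^\delta}{((m-3)\ell)^{1+\delta}}\lesssim\frac{A}{\ell(1+m)^{1+\delta}}.$$

**(c) Zero row sums:** $r_I:=\sum_Ja_{IJ}=0$.

Let $U$ be an interval that is a union of members of $\mathcal D^s_{n+1}$. Each member is the parent of two intervals $J$, so
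$$\sum_{J\subset U}a_{IJ}=\int_UT\big(1_I-\tfrac121_{\hat I}\big).$$
As $U\uparrow\mathbb R$, the right side tends to $0$ by (3).

### Step 3: the identity

Expand
$$\Delta(I,J)=\langle f_I,g_I\rangle+\langle f_J,g_J\rangle-\langle f_I,g_J\rangle-\langle f_J,g_I\rangle,$$
multiply by $a_{IJ}$, and sum. By symmetry,
$$\sum_{I,J}a_{IJ}\langle f_I,g_J\rangle=\sum_Ir_I\langle f_I,g_I\rangle-\frac12\sum_{I,J}a_{IJ}\,\Delta(I,J).\tag{7}$$
All the sums converge absolutely, by (b) and because only finitely many $f_I$ and $g_I$ are nonzero. The first sum on the right vanishes by (c). Since $\Delta(I,I)=0$ and $\Delta(I,J)=\Delta(J,I)$, property (b) gives
$$|B_n-B_{n+1}|\lesssim A\sum_{m\ge1}m^{-1-\delta}\;2^n\sum_{j\in\mathbb Z}\varphi_{n,m}(s+j2^n).$$

Insert this in (6), average over $s\in[0,2^N)$ using (4), and let $N\to\infty$. By Lemma 2,
$$|\langle Tf,g\rangle|\lesssim A\sum_{m\ge1}m^{-1-\delta}\sum_{n\in\mathbb Z}\int_{\mathbb R}\varphi_{n,m}
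\lesssim A\beta\sum_{m\ge1}\frac{\log_2(4m)}{m^{1+\delta}}\lesssim A\,\delta^{-2}\beta.$$
This proves the Theorem. ∎

## 4. Two complements

Neither result in this section is needed for the Theorem. They show that the same argument strengthens the shift estimate and the corollary in [PS].

### Haar shifts

A Haar shift with parameters $(i,j)$ and complexity $k=\max(i,j)+1$ is an operator $S=\sum_LS_L$, summed over a dyadic grid, where
$$S_Lf=\sum_{\substack{I,J\subset L\\ |I|=2^{-i}|L|,\ |J|=2^{-j}|L|}}c^L_{IJ}\langle f,h_I\rangle h_J,\qquad|c^L_{IJ}|\le\frac{\sqrt{|I||J|}}{|L|}.$$
Here $I,J$ belong to the grid, and $h_I$ is the $L^2$-normalised Haar function. The next result removes the factor $2^{k/2}$ from the estimate in [PS].

**Proposition 3.** *If $S$ has complexity $k$ and transpose $S^t$, then $\frac12(S+S^t)$ has norm at most $4k\beta_{p,X}$ on $L^p(\mathbb R;X)$.*

*Proof.* Divide $L$ into $2^k$ equal intervals. The kernel of $\frac12(S_L+S_L^t)$ is constant on each product $P\times Q$ of these intervals. It is symmetric, is bounded by $1/|L|$, and has integral zero in each variable. Its integrals $a_{PQ}$ over these products therefore form a symmetric matrix with zero row sums and $|a_{PQ}|\le2^{-k}|P|$. By (7),
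$$\big|\big\langle\tfrac12(S_L+S_L^t)f,g\big\rangle\big|\le2^{-k}\sum_{\{P,Q\}}|P|\,|\Delta(P,Q)|.$$

Label the subintervals of each $L$ by the elements of $(\mathbb Z/2\mathbb Z)^k$. Sort all the pairs $\{P,Q\}$ by the sum of their two labels and by $\log_2|L|$ modulo $k$. Within one $L$, distinct pairs with the same label sum are disjoint. So, as in Lemma 2, each class is nested. There are fewer than $k2^k$ classes, and Lemma 1 bounds the sum over each by $4\beta$. ∎

### Nonzero $T1$

A corollary in [PS] allows $T1=T^*1\in L^\infty$. One can allow BMO. For this we use the treatment of symmetric paraproducts in [H3], together with Doob's maximal inequality and two classical facts.

- Dyadic $H^1$–BMO duality (the inequalities of Fefferman and Davis, see [G]): if $w$ is a finite combination of Haar functions of a dyadic grid with averaging operators $E_j$, then $|\int bw|\lesssim\|b\|_{\rm BMO}\,\|\sup_j|E_jw|\|_1$.
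- Burkholder's theorem [B]: $\beta_{p,\mathbb R}=\max(p,p')-1$. Hence $pp'=p+p'\le4\beta_{p,X}$ when $X\ne\{0\}$.

**Proposition 4.** *In the Theorem, replace $T1=T^*1=0$ by $T1=T^*1=b\in\mathrm{BMO}(\mathbb R)$, so that $\int Th=\int bh$ for step functions $h$ of integral zero. Then*
$$\|T\|_{L^p(\mathbb R;X)\to L^p(\mathbb R;X)}\lesssim\big(A\delta^{-2}+\|b\|_{\rm BMO}\big)\beta_{p,X}.$$

*Proof.* Only (c) changes: now $r_I=\int b\,(1_I-\frac121_{\hat I})$. By (7), the additional term in (6) is $\int bw$, where
$$w=\sum_{n=-N}^{N-1}(u_n-E_{n+1}u_n),\qquad u_n(x)=\langle E_nf(x),E_ng(x)\rangle.$$
We have $E_{n+1}u_n=u_{n+1}+q_n$, where $q_n=\frac14\Delta(I,J)$ on the union of any two siblings $I,J\in\mathcal D_n^s$. Hence
$$E_jw=u_j-u_N-\sum_{n=j}^{N-1}q_n\qquad(-N\le j\le N),$$
while $E_jw=E_{-N}w$ for $j<-N$ and $E_jw=0$ for $j>N$.

The sibling pairs form a nested family, so $\sum_n\|q_n\|_1\le2\beta$ by Lemma 1. Hölder's and Doob's inequalities give $\|\sup_j|u_j|\|_1\le pp'$. Thus
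$$\big\|\sup_j|E_jw|\big\|_1\le2pp'+2\beta\le10\beta.$$
It follows that $|\int bw|\lesssim\beta\|b\|_{\rm BMO}$, uniformly in $s$ and $N$. The other terms are estimated as in Section 3. ∎
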